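# A short proof, and a correction, of the main theorem on the sequent calculus for hybrid XPath with data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Areces, Cassano, Dutto and Fervari introduced a sequent calculus **G** for hybrid XPath with data. They state that it is sound and complete, has invertible rules, and admits cut elimination. We show that the last claim is false as printed, and repair it by changing one rule. A single countermodel construction then gives completeness and invertibility for the original calculus, a restriction of its cuts to path formulas, and full cut elimination for the repaired calculus. The proof uses no Hilbert system and no cut reductions.

## 1. Known results and what is new

**Known results.** The calculus **G** for the logic $\mathrm{HXPath_D}$ is due to Areces, Cassano, Dutto and Fervari [1], with details in [2]. Theirs is the only treatment of **G** known to me. After soundness, it consists of three separate arguments.

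- Completeness is imported from the Henkin-style completeness theorem of Areces and Fervari [3], by simulating a Hilbert system with 22 axiom schemes and four rules.
- Invertibility is proved rule by rule.
- Cut elimination is argued by a double induction, with cases for pairs of rules.

Areces, Cassano and Fervari [4] give a complete and terminating tableau calculus for this logic, extended with path union. It uses different rules, which decompose paths step by step inside comparisons, and it does not establish these properties of **G**.

**What is new.**

1. Soundness, completeness and invertibility of the logical rules are proved for **G** exactly as defined in [1]. One truth lemma replaces both the appeal to [3] and the simulation. One uniform argument handles all inversions.
2. The cut-elimination theorem of [1, §4] is false, so it cannot be proved as printed. For example, $\vdash @_i\langle\epsilon=_c\epsilon\rangle$ is provable in **G** but has no cut-free proof (Proposition 2).
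3. The same truth lemma gives two corrected forms of that theorem. After one rule is changed, every cut can be eliminated, for the whole language. In the unchanged calculus, every cut can be eliminated except those on certain path formulas, whose paths come from the end-sequent.

**Credit for the method.** Extracting a countermodel from a failed proof search goes back to Beth, Hintikka and Schütte. I use signed formulas as in Smullyan [5]. The method was applied to hybrid logic by Blackburn [6] and to labelled sequent calculi by Negri [7]. The repair moves an accessibility assumption into a premise, as in Braüner's left rule for the box [8]. The only external result used below is König's lemma: an infinite, finitely branching tree has an infinite branch.

## 2. The logic and the calculus

### Syntax and semantics

There are countably infinite sets of propositions $p$ and nominals $i,j,k$, and finite sets of modalities $a$ and comparison symbols $c$. Paths and formulas are given by

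$$\alpha,\beta::=a\mid i{:}\mid\varphi?\mid\alpha\beta,\qquad
\varphi,\psi::=p\mid i\mid\bot\mid\varphi\to\psi\mid @_i\varphi\mid\langle a\rangle\varphi\mid\langle\alpha\blacktriangle\beta\rangle,$$

where $\blacktriangle$ is $=_c$ or $\neq_c$. Formulas of the last kind are *comparisons*. As in [1], we abbreviate $\neg\varphi:=\varphi\to\bot$, $\top:=\neg\bot$, $\psi\wedge\varphi:=\neg(\psi\to\neg\varphi)$, $\epsilon:=\top?$, and

$$\langle j{:}\rangle\varphi:=@_j\varphi,\qquad
\langle\psi?\rangle\varphi:=\psi\wedge\varphi,\qquad
\langle\alpha\beta\rangle\varphi:=\langle\alpha\rangle\langle\beta\rangle\varphi .$$

Call a path *compound* if it is not a single modality $a$.

A model consists of a nonempty set $N$, relations $R_a$ and equivalence relations $\approx_c$ on $N$, nodes $g(i)\in N$, and sets $V(p)\subseteq N$. The path $a$ denotes $R_a$, the jump $i{:}$ denotes $N\times\{g(i)\}$, and the test $\varphi?$ denotes the identity on the nodes where $\varphi$ holds. Concatenation denotes composition. At a node $n$:

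- $p$ holds iff $n\in V(p)$, and $i$ holds iff $n=g(i)$;
- $\bot$ and $\to$ are classical;
- $@_i\varphi$ holds iff $\varphi$ holds at $g(i)$;
- $\langle a\rangle\varphi$ holds iff $\varphi$ holds at some $a$-successor of $n$;
- $\langle\alpha=_c\beta\rangle$ holds iff $n'\approx_c n''$ for some $\alpha$-successor $n'$ and $\beta$-successor $n''$ of $n$, and likewise for $\neq_c$ with $\not\approx_c$.

By induction on $\alpha$, the formula $\langle\alpha\rangle\varphi$ holds at $n$ iff $\varphi$ holds at some $\alpha$-successor of $n$. Hence

$$@_i\langle\alpha\rangle j\text{ holds}\iff g(j)\text{ is an }\alpha\text{-successor of }g(i).\tag{1}$$

### Sequents

Write $(i\blacktriangle j)$ for $\langle i{:}\blacktriangle j{:}\rangle$. A *statement* is a formula $@_i\varphi$ or $(i\blacktriangle j)$. Its truth value does not depend on the node. The *atoms* are the statements $@_ip$, $@_ij$ and $(i=_cj)$. The *edges* are the statements $@_i\langle a\rangle j$.

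A sequent $\Gamma\vdash\Delta$ is a pair of finite sets of statements. We identify it with the set of signed statements

$$\{+\theta:\theta\in\Gamma\}\cup\{-\theta:\theta\in\Delta\}.$$

A model *satisfies* $+\theta$ if $\theta$ is true in it, and satisfies $-\theta$ if $\theta$ is false. A sequent is *valid* iff no model satisfies all its members.

### The calculus G

Each logical rule has a *trigger* $X$ and *alternatives* $Y_1,\dots,Y_m$, all finite sets of signed statements. It infers a sequent $S\supseteq X$ from the premises $S\cup Y_1,\dots,S\cup Y_m$. The axioms are the rules with $m=0$. Fresh nominals must be distinct and must not occur in the conclusion.

| Rule | Trigger | Alternatives |
|---|---|---|
| Ax | $+\theta,\ -\theta$, with $\theta$ an atom | none |
| $\bot$ | $+@_i\bot$ | none |
| @T | empty | $+@_ii$ |
| @5 | $+@_ij,\ +@_ik$ | $+@_jk$ |
| Nom | empty | $+@_ij$, with $j$ fresh |
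| S₁ | $+@_ij,\ +@_i\varphi$, with $\varphi$ of the form $p$, $\bot$ or $\langle a\rangle k$ | $+@_j\varphi$ |
| S₂ | $+@_jk,\ +@_i\langle a\rangle j$ | $+@_i\langle a\rangle k$ |
| S₃ | $+@_ij,\ +(i=_ck)$ | $+(j=_ck)$ |
| EqT | empty | $+(i=_ci)$ |
| Eq5 | $+(i=_cj),\ +(i=_ck)$ | $+(j=_ck)$ |
| ⟨a⟩R | $-@_i\langle a\rangle\varphi,\ +@_i\langle a\rangle j$ | $-@_j\varphi$ |
| ▲R | $-@_i\langle\alpha\blacktriangle\beta\rangle,\ +@_i\langle\alpha\rangle j,\ +@_i\langle\beta\rangle k$ | $-(j\blacktriangle k)$ |

We call the remaining logical rules *decomposition rules*.

| Rule | Trigger | Alternatives |
|---|---|---|
| →L | $+@_i(\varphi\to\psi)$ | $-@_i\varphi$ **or** $+@_i\psi$ |
| →R | $-@_i(\varphi\to\psi)$ | $+@_i\varphi,\ -@_i\psi$ |
| @L, @R | $\pm@_j@_i\varphi$ | $\pm@_i\varphi$ |
| ⟨a⟩L | $+@_i\langle a\rangle\varphi$ | $+@_i\langle a\rangle j,\ +@_j\varphi$, with $j$ fresh |
| ▲L | $+@_i\langle\alpha\blacktriangle\beta\rangle$ | $+@_i\langle\alpha\rangle j,\ +@_i\langle\beta\rangle k,\ +(j\blacktriangle k)$, with $j,k$ fresh |
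| NEqL, NEqR | $\pm(i\neq_cj)$ | $\mp(i=_cj)$ |

A decomposition rule may also drop its trigger from the premises. Precisely, as in [1], it infers $S\cup X$ from the sequents $S\cup Y_r$, where the set $S$ may or may not contain $X$.

The *structural* rules are weakening (from $S$ infer $S\cup\{\pm\theta\}$) and Cut (from $S\cup\{-\theta\}$ and $T\cup\{+\theta\}$ infer $S\cup T$). A *proof* is a finite derivation whose leaves are axioms. This completes the definition of **G**.

Following [1], a rule is *invertible* if each of its premises has a derivation whose leaves are axioms or the conclusion of the rule.

### The repaired calculus

In ▲R, put

$$A=@_i\langle\alpha\rangle j,\qquad B=@_i\langle\beta\rangle k,\qquad C=(j\blacktriangle k).$$

The rule ▲R′ is obtained as follows. If $\alpha$ is compound, remove $+A$ from the trigger and add $\{-A\}$ as a further alternative. Do the same with $B$ if $\beta$ is compound.

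If neither path is compound, ▲R′ is just ▲R. If both are, it reads

$$\frac{\Gamma\vdash\Delta,@_i\langle\alpha\rangle j\qquad
\Gamma\vdash\Delta,@_i\langle\beta\rangle k\qquad
\Gamma\vdash\Delta,(j\blacktriangle k)}{\Gamma\vdash\Delta}
\qquad\text{where }@_i\langle\alpha\blacktriangle\beta\rangle\in\Delta .$$

Let $\mathbf G^*$ be **G** with ▲R replaced by ▲R′.

## 3. Results

Propagate the sign of $\pm@_i\varphi$ to all subformulas of $\varphi$, including those inside tests, reversing it on the left of each $\to$. A *goal comparison* of a sequent is a comparison that receives the sign $-$ inside one of its members $\pm@_i\varphi$.

**Theorem 1.** *For every sequent $S$, the following are equivalent.*

- (a) *$S$ is valid.*
- (b) *$S$ has a proof in $\mathbf G^*$ without Cut or weakening.*
- (c) *$S$ has a proof in $\mathbf G$ in which every cut formula has the form $@_i\langle\alpha\rangle j$, where $\alpha$ is compound and is one of the two paths of a goal comparison of $S$.*
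- (d) *$S$ is provable in $\mathbf G$.*
- (e) *$S$ is provable in $\mathbf G^*$.*

*The proofs in (b) and (c) can be computed from any valid $S$. Moreover, in each of the two calculi every logical rule is invertible.*

In particular, **G** itself has cut elimination for all sequents whose goal comparisons have the form $\langle a\blacktriangle b\rangle$, with $a,b$ modalities. The next result shows that the departures from the wording of [1] are necessary.

**Proposition 2.** *The sequents*

$$\vdash @_i\langle\epsilon=_c\epsilon\rangle,\qquad
\vdash @_i\langle i{:}=_c i{:}\rangle,\qquad
@_i\langle a\rangle i\vdash @_i\langle aa=_c aa\rangle$$

*are provable in $\mathbf G$, but not without Cut. Also, weakening and Cut are not invertible.*

Thus tests, jumps and compositions each force cuts in **G**. The last sentence only clarifies the phrase "every rule" in [1, §3.2], whose proof also treats just the logical rules.

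## 4. Proof of Theorem 1

### Soundness

**Lemma 3.**

1. *A model satisfying the trigger of a logical rule of either calculus satisfies one of its alternatives, after suitable values are given to the fresh nominals.*
2. *A model satisfying an alternative of a decomposition rule satisfies its trigger.*

*Proof.* By (1), each decomposition rule restates the truth condition of its trigger, with the fresh nominals naming the witnesses. This gives both claims for these rules.

No model satisfies the trigger of an axiom. For Nom, give $j$ the value $g(i)$. The rules @T, @5, EqT and Eq5 hold because identity and $\approx_c$ are equivalence relations. The rules S₁–S₃ substitute equals for equals. Finally, ⟨a⟩R, ▲R and ▲R′ say that a false existential statement has no witnesses. In particular, if $@_i\langle\alpha\blacktriangle\beta\rangle$ is false, then one of $A,B,C$ is false. ∎

Changing the values of fresh nominals does not affect the conclusion of a rule. So if some model satisfies all members of the conclusion, then some model satisfies all members of a premise. This is also clear for weakening and Cut. Hence all rules preserve validity, which proves (d)⇒(a) and (e)⇒(a).

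### Cut-free completeness: (a)⇒(b)

**Step 1: search.** A *task* is a logical rule of $\mathbf G^*$ with all its parameters fixed, except for the context and the fresh nominals. We leave out Nom, and we leave out ⟨a⟩L applied to an edge. Fix a computable list $t_0,t_1,\dots$ in which every task occurs infinitely often.

Build a tree of sequents with root $S$. Consider a node $T$ at depth $n$.

- If $T$ contains the trigger of $t_n$, its children are the sequents $T\cup Y$, one for each alternative $Y$ of $t_n$. As fresh nominals, take the first ones not occurring in the finite set $T$.
- Otherwise its only child is a copy of $T$.

The leaves are exactly the nodes at which an axiom is applied. So if the tree is finite, removing the copying steps gives a proof as in (b).

Suppose the tree is infinite. By König's lemma it has an infinite branch $S=S_0\subseteq S_1\subseteq\cdots$. Let $H=\bigcup_nS_n$. A trigger contained in $H$ is contained in $S_n$ for all large $n$, and its task is listed at some such $n$. Therefore $H$ is *saturated*:

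> If $H$ contains the trigger of a task, then it contains one of its alternatives, for some choice of the fresh nominals. In particular, $H$ contains no trigger of an axiom.

We construct a model satisfying every member of $H$. Since $S\subseteq H$, this shows that $S$ is not valid.

**Step 2: the model.** For nominals $i,j$, put

$$i\sim j\iff +@_ij\in H,\qquad\quad i\mathrel{E_c}j\iff +(i=_cj)\in H .$$

By @T, @5, EqT and Eq5, these relations are reflexive and Euclidean, so they are equivalence relations. If $i\sim j$, then S₃ applied to $i\mathrel{E_c}i$ gives $j\mathrel{E_c}i$. Thus ${\sim}\subseteq E_c$.

Let $N$ be the set of $\sim$-classes $[i]$, let $g(i)=[i]$, and define

$$[i]\in V(p)\iff +@_ip\in H,\qquad
[i]\mathrel{R_a}[j]\iff +@_i\langle a\rangle j\in H,\qquad
[i]\approx_c[j]\iff i\mathrel{E_c}j .$$

These definitions do not depend on representatives: the first by S₁, the second by S₁ and S₂, and the third because ${\sim}\subseteq E_c$. Every node has a name, and

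$$\text{an atom or edge }\theta\text{ is true}\iff +\theta\in H.\tag{2}$$

**Step 3: the model satisfies $H$.** Signed atoms in $H$ are satisfied, by (2) and Ax. Hence so are the members $\pm(i\neq_cj)$, by NEqL and NEqR. Edges with sign $+$ are satisfied by (2). Also $+@_i\bot\notin H$, and $-@_i\bot$ is always satisfied.

For the other members $x=\pm@_i\varphi$ of $H$, use induction on the lexicographically ordered pair

$$(\text{number of occurrences of comparisons in }\varphi,\ \text{length of }\varphi).$$

Proper subformulas are smaller in this order. Also $\langle\alpha\rangle j$ and $\langle\beta\rangle k$ are smaller than $\langle\alpha\blacktriangle\beta\rangle$, because unfolding the abbreviations neither creates nor duplicates a comparison. There are three cases.

- *$x$ is the trigger of a decomposition task.* By saturation, $H$ contains an alternative. Each member of that alternative is smaller than $x$ or was treated above, so it is satisfied. By Lemma 3(2), so is $x$.

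- *$x=-@_i\langle a\rangle\psi$.* If $[i]\mathrel{R_a}[j]$, then $+@_i\langle a\rangle j\in H$, so $-@_j\psi\in H$ by ⟨a⟩R. By induction, $\psi$ fails at $[j]$. Thus $x$ is satisfied.

- *$x=-@_i\langle\alpha\blacktriangle\beta\rangle$.* Suppose the comparison holds at $[i]$, with witnesses $[j]$ and $[k]$. By (1), the corresponding statements $A,B,C$ are all true. By (2), those of $A,B$ that are edges belong to $H$ with sign $+$. So $H$ contains the trigger of ▲R′, and hence one of $-A,-B,-C$. That member is satisfied, by induction for $-A$ and $-B$, and by the initial cases for $-C$. This is a contradiction.

Thus the tree of a valid sequent is finite. Building it level by level is an algorithm that produces the proof in (b).

### Back to G: (b)⇒(c)

In every logical rule, each goal comparison of a premise is a goal comparison of the conclusion. This can be read off the tables. For ▲L and ▲R′, note that unfolding $\langle\alpha\rangle j$ preserves the signs of the tests in $\alpha$, since $\psi\wedge\varphi$ reverses the signs of $\psi$ and $\varphi$ twice each. Hence, in a proof as in (b), every application of ▲R′ acts on a goal comparison of $S$.

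Consider such an application, with conclusion $T$. Weaken its premise $T\cup\{-C\}$ to $T\cup\{+A,+B,-C\}$, and apply ▲R to get $T\cup\{+A,+B\}$. If $+A\notin T$, then $\alpha$ is compound and $T\cup\{-A\}$ is another premise, so a cut on $A$ removes $+A$. Remove $+B$ in the same way if necessary. This derives $T$ in **G**, using only the cuts allowed in (c).

The implications (c)⇒(d) and (b)⇒(e) are trivial, so all five conditions are equivalent.

### Invertibility

Let $P$ be a premise and $T$ the conclusion of a logical rule of either calculus. If $T\subseteq P$, derive $P$ from $T$ by weakening.

Otherwise the rule is a decomposition rule and $T\setminus P=\{x\}$, where $x$ is its trigger. Let $\bar x$ be $x$ with the opposite sign. By Lemma 3(2), the sequent $P\cup\{\bar x\}$ is valid, so it is provable. One cut against $T$ gives $P\cup(T\setminus\{x\})=P$.

This completes the proof of Theorem 1. ∎

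## 5. Proof of Proposition 2

The three sequents are valid, so they are provable in **G** by Theorem 1. Fix one of them. Its consequent is $\theta=@_i\langle\alpha=_c\alpha\rangle$, where $\alpha$ is $\epsilon$, $i{:}$ or $aa$.

Call a sequent *stuck* if each of its members is either $-\theta$, or an atom or edge with sign $+$. Our sequent is stuck, and no stuck sequent is an axiom.

The rule ▲R cannot have a stuck conclusion. It would need $@_i\langle\alpha\rangle j$ in the antecedent for some $j$. In the three cases this statement is

$$@_i(\top\wedge j),\qquad @_i@_ij,\qquad @_i\langle a\rangle\langle a\rangle j,$$

and none of these is an atom or an edge.

Apart from Cut, the only rules that can have a stuck conclusion are therefore weakening, @T, @5, Nom, S₁–S₃, EqT, Eq5, and ⟨a⟩L applied to an edge. Read upwards from a stuck sequent, these rules add only atoms and edges with sign $+$, so the premise is again stuck. Hence a cut-free derivation of our sequent never reaches an axiom.

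For the last claim, take distinct propositions $p,q$. The valid sequent $@_ip\vdash@_ip$ follows by weakening from $\vdash@_ip$, and also from $@_ip\vdash$. It follows by Cut from $@_ip\vdash@_iq$ and $@_iq\vdash@_ip$. All four premises are invalid, so by soundness none can be derived from this conclusion. ∎

**Where the argument of [1] fails.** Let $\theta=@_i\langle i{:}=_ci{:}\rangle$. Reading upwards, $\vdash@_i@_ii$ is proved by @R, @T and Ax, while $@_i@_ii\vdash\theta$ is proved by ▲R, EqT and Ax. One cut gives $\vdash\theta$. Its cut formula is the path formula required by ▲R. The reduction displayed in [1, §4] for cuts on such formulas assumes that the path is a single modality, so that S₂ can recreate the formula in the antecedent. No rule does this for a compound path. Similarly, the derivation of $\vdash@_i\langle\epsilon=_c\epsilon\rangle$ in [1, §3.3] uses the inverse of the left conjunction rule, which is itself derived with a cut.

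## 6. Remarks

**Deleting principal formulas.** Cut-free completeness does not depend on keeping the triggers of decomposition rules. Suppose the search always deletes them, and let $H$ still be the union of the branch. The trigger of a decomposition task occurs in the trigger of no other task, and it stays until its own task is run. All other signed statements stay forever. So $H$ is still saturated, and Steps 2 and 3 are unchanged.

**Cut-free invertibility.** By Lemma 3(2), the premises of a logical rule with a valid conclusion are valid. So in $\mathbf G^*$, if the conclusion has a cut-free proof, then so does each premise.

**Basic hybrid logic.** If $S$ contains no comparisons, omit from the search all tasks that mention comparisons, and omit $\approx_c$ from the model. The same proof shows that the comparison-free fragment of **G** is complete without Cut. This recovers the completeness and cut elimination results of [1, §5], without simulating the calculus of [8].

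**The algorithm.** Cuts are eliminated by proving the end-sequent afresh, rather than by rewriting the given proof locally. The search halts exactly on the valid sequents, so it is not a decision procedure. For one, see [4].
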